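\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\renewcommand{\o}{\mathfrak o}
\newcommand{\W}{\mathcal W}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\U}{\operatorname{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a test vector theorem]{A short proof of the test vector theorem of Booker, Krishnamurthy and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Booker, Krishnamurthy and Lee showed that the naive Rankin--Selberg
$L$-factor of a generic representation of $\GL_n\times\GL_m$, $n>m$, over a
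non-archimedean local field is the zeta integral of one explicit pair of
Whittaker functions. We give a short proof. A weighted unipotent average
turns the zeta integral into Cauchy's series term by term, so that no Gauss
sums arise and no terms have to be cancelled. By a separate, non-constructive
argument, we show that the full $L$-factor is also a single zeta integral.
\end{abstract}
\maketitle

\section{introduction}\label{intro}
Throughout, $F$ is a non-archimedean local field, $\o$ is its valuation ring,
$\p=\varpi\o$ is the maximal ideal, and $q=[\o:\p]=\|\varpi\|^{-1}$. Fix a
character $\psi$ of $F$ of conductor $\o$, integers $n>m\ge1$, and irreducible
admissible generic representations $\pi$ of $\GL_n(F)$ and $\tau$ of
$\GL_m(F)$. We realize them in their Whittaker models $\W(\pi,\psi)$ and
$\W(\tau,\psi^{-1})$, and we embed $\GL_m$ in $\GL_n$ by
$h\mapsto\diag(h,I_{n-m})$.

The \emph{zeta integral} of $W\in\W(\pi,\psi)$ and $W'\in\W(\tau,\psi^{-1})$ is
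\[
\Psi(s;W,W')=\int\limits_{\U_m(F)\backslash\GL_m(F)}
W(h)W'(h)\|\det h\|^{s-\frac{n-m}2}\,dh
\qquad(\Re(s)\gg1).
\]
Here $\U_m$ is the upper triangular unipotent group, and the Haar measures
give volume $1$ to $\GL_m(\o)$ and $\U_m(\o)$. By \cite[\S2.7]{JPSS3}, the
linear span of these integrals is $\C[q^s,q^{-s}]L(s,\pi\boxtimes\tau)$, where
$L(s,\pi\boxtimes\tau)$ is the Rankin--Selberg $L$-factor. The definition does
not say which members of the span are themselves zeta integrals.

Factor the standard $L$-functions as
$L(s,\pi)=\prod_{i=1}^n(1-\alpha_iq^{-s})^{-1}$ and
$L(s,\tau)=\prod_{j=1}^m(1-\gamma_jq^{-s})^{-1}$, where some of the
\emph{Langlands parameters} $\alpha_i$, $\gamma_j$ may vanish. Booker,
Krishnamurthy and Lee \cite[Theorem~1.1]{BKL} proved that the \emph{naive}
$L$-factor
\[
L(s,\pi\times\tau)=\prod_{i=1}^n\prod_{j=1}^m(1-\alpha_i\gamma_jq^{-s})^{-1}
\]
is the zeta integral of an explicit pair $(W,W')$. Our aim is to give a
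simpler proof of their theorem, in the following form.

For a column vector $\beta\in F^m$, put
$u(\beta)=I_n+\sum_{i=1}^m\beta_iE_{i,m+1}$, where the $E_{i,j}$ are the
matrix units. Let $e$ be the row vector $(0,\ldots,0,1)$. For a non-zero ideal
$\q\subseteq\o$, put
$K_1(\q)=\{k\in\GL_m(\o):ek\equiv e\pmod{\q}\}$.

\begin{theorem}\label{main}
Let $W_\pi$ and $W_\tau$ be the essential Whittaker functions of $\pi$ and
$\tau$, and let $\q$ be the conductor of $\tau$. Then the pair
\begin{equation}\label{pair}
W=\frac1{[\o:\q]^m}\sum_{\beta\in(\q^{-1}/\o)^m}
\psi(-\beta_m)\,\pi(u(\beta))W_\pi,
\qquad
W'=[\GL_m(\o):K_1(\q)]\,W_\tau
\end{equation}
satisfies $\Psi(s;W,W')=L(s,\pi\times\tau)$.
\end{theorem}

A \emph{test vector} is a pair whose zeta integral is
$L(s,\pi\boxtimes\tau)$, so \eqref{pair} is one exactly when the two
$L$-factors agree. If no formula is required, then test vectors exist in all
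cases. The following complement is independent of Theorem~\ref{main} and is,
to our knowledge, new.

\begin{theorem}\label{all}
There is a function $W'\in\W(\tau,\psi^{-1})$, independent of $\pi$, such that
every element of $\C[q^s,q^{-s}]L(s,\pi\boxtimes\tau)$ equals $\Psi(s;W,W')$
for some $W\in\W(\pi,\psi)$.
\end{theorem}

We now compare our proof of Theorem~\ref{main} with the original one. In
\cite{BKL} the coordinate $\beta_m$ is held fixed and the others are averaged.
This leaves an integral over the center of $\GL_m(F)$, which is expanded in a
series. All terms but one are then shown to vanish, by means of Gauss sums if
the central character of $\tau$ is ramified, and by the minimality of the
conductor if it is not. Unramified $\tau$ form a third case, quoted from
\cite{Mat}. In \eqref{pair} we average over $\beta_m$ as well, against a
character. The effect is to restrict $W_\pi(h)$ to the set where
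$eh\equiv e\pmod\q$, and the unwanted terms never appear. Thus we need neither
vanishing argument, the central character plays no role, and one calculation
covers every $\tau$. The main inputs are the theorem that defines essential
functions, Shintani's formula and Cauchy's identity. For completeness, we
deduce in \S\ref{original} the result for the particular pair used in
\cite{BKL}.

Several ingredients come from earlier work. From \cite{BKL} we keep the idea of
averaging $W_\pi$ over the matrices $u(\beta)$, and the final appeal to
Cauchy's identity. Unipotent averages occur before that in the local Birch
lemma of \cite{KMS}, and using them to multiply a Whittaker function by a
function of the bottom row is a standard device going back at least to
\cite{JPSS3}. The cut-off $eh\equiv e\pmod\q$ was used by Miyauchi and
Yamauchi \cite{MY} for exterior square integrals, and by Jo
\cite[Theorem~1.1(i)]{Jo} for $\GL_n\times\GL_n$. In those integrals a Schwartz
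function is part of the data. Jo's calculation is the closest to ours, and
our point is that the weight in \eqref{pair} makes it available for $n>m$.
The question answered by Theorem~\ref{all} is discussed by Kurinczuk and
Matringe \cite{KM}, who treat discrete series after enlarging the Whittaker
model of $\tau$. Explicit test vectors for certain Iwahori-spherical pairs are
given by Karameris \cite{Kar}.

\section{preliminaries}\label{prelim}
For $\lambda\in\Z^\ell$ we write
\[
|\lambda|=\sum_{i=1}^\ell\lambda_i,\qquad
\varpi^\lambda=\diag(\varpi^{\lambda_1},\ldots,\varpi^{\lambda_\ell}),\qquad
\delta_\ell(\lambda)=\prod_{i=1}^\ell q^{-(\ell+1-2i)\lambda_i}.
\]
Let $\Lambda_\ell=\{\lambda\in\Z^\ell:\lambda_1\ge\cdots\ge\lambda_\ell\ge0\}$,
with $\Lambda_0=\{0\}$. We regard $\Z^\ell$ as a subset of $\Z^{\ell+1}$ by
appending a zero, so that
$\delta_n(\lambda)=q^{-(n-m)|\lambda|}\delta_m(\lambda)$ for $\lambda\in\Z^m$.
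In the Iwasawa coordinates $h=\varpi^\lambda k$, with $\lambda\in\Z^m$ and
$k\in\GL_m(\o)$, the measure on $\U_m(F)\backslash\GL_m(F)$ is
$\delta_m(\lambda)^{-1}\,dk$. Hence any zeta integral may be written as
\begin{equation}\label{iwasawa}
\Psi(s;W,W')=\sum_{\lambda\in\Z^m}q^{-|\lambda|s}\int_{\GL_m(\o)}
\frac{W(\varpi^\lambda k)}{\delta_n(\lambda)^{1/2}}\,
\frac{W'(\varpi^\lambda k)}{\delta_m(\lambda)^{1/2}}\,dk.
\end{equation}

The Schur polynomials $s_\lambda(x_1,\ldots,x_\ell)$,
$\lambda\in\Lambda_\ell$, are linearly independent and satisfy
$s_\lambda(x_1,\ldots,x_\ell,0)=s_\lambda(x_1,\ldots,x_\ell)$. Put
$\alpha=(\alpha_1,\ldots,\alpha_n)$. For $0\le\ell\le n$, $x\in\C^\ell$ and
$\Re(s)\gg1$, Cauchy's identity \cite[Chapter~I, (4.3)]{Mac} reads
\begin{equation}\label{cauchy}
\sum_{\lambda\in\Lambda_\ell}s_\lambda(\alpha)s_\lambda(x)q^{-|\lambda|s}
=\prod_{i=1}^n\prod_{j=1}^\ell(1-\alpha_ix_jq^{-s})^{-1}.
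\end{equation}
For $x\in(\C^\times)^\ell$, let $W_x$ be the right $\GL_\ell(\o)$-invariant
$\psi^{-1}$-Whittaker function on $\GL_\ell(F)$ with Satake parameters $x$ and
$W_x(I_\ell)=1$. Shintani's formula \cite{Shi} gives
\begin{equation}\label{shintani}
W_x(\varpi^\lambda)=\delta_\ell(\lambda)^{1/2}s_\lambda(x)
\qquad(\lambda\in\Lambda_\ell).
\end{equation}

\subsection{Essential Whittaker functions}
By \cite[\S4]{JPSS} and \cite{J1}, exactly one right
$\GL_{n-1}(\o)$-invariant function $W_\pi\in\W(\pi,\psi)$ satisfies
\begin{equation}\label{essential}
\Psi(s;W_\pi,W_x)=\prod_{i=1}^n\prod_{j=1}^{n-1}(1-\alpha_ix_jq^{-s})^{-1}
\qquad\text{for all }x\in(\C^\times)^{n-1}.
\end{equation}
This is the \emph{essential Whittaker function}. By \cite[\S5]{JPSS} it is
fixed by $K_1(\n)\subseteq\GL_n(\o)$, where $\n$ is the \emph{conductor} of
$\pi$, the largest ideal of $\o$ for which $K_1(\n)$ fixes a non-zero vector.
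The function $W_\tau$ and the ideal $\q$ are defined in the same way, with
$\psi$ and $\psi^{-1}$ interchanged. On $\GL_1$, condition \eqref{essential}
is read as saying that the function takes the value $1$ at the identity.

The next formula is due to Matringe \cite{Mat} and Miyauchi \cite{Miy}. We do
not need their methods, since it follows from \eqref{essential} by running the
usual unramified computation backwards.

\begin{lemma}\label{values}
Let $\lambda\in\Z^{n-1}$. Then
$W_\pi(\varpi^\lambda)=\delta_n(\lambda)^{1/2}s_\lambda(\alpha)$ if
$\lambda\in\Lambda_{n-1}$, and $W_\pi(\varpi^\lambda)=0$ otherwise.
\end{lemma}
\begin{proof}
Put $\lambda_n=0$. Right invariance under $I_n+tE_{i,i+1}\in K_1(\n)$ gives
$W_\pi(\varpi^\lambda)=\psi(\varpi^{\lambda_i-\lambda_{i+1}}t)W_\pi(\varpi^\lambda)$
for all $t\in\o$ and $i<n$, which proves the vanishing. Now expand the left
side of \eqref{essential} by \eqref{iwasawa} and \eqref{shintani}, and the
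right side by \eqref{cauchy}:
\[
\sum_{\lambda\in\Lambda_{n-1}}
\frac{W_\pi(\varpi^\lambda)}{\delta_n(\lambda)^{1/2}}\,s_\lambda(x)q^{-|\lambda|s}
=\sum_{\lambda\in\Lambda_{n-1}}s_\lambda(\alpha)s_\lambda(x)q^{-|\lambda|s}.
\]
The coefficient of each power of $q^{-s}$ is a finite sum, so the linear
independence of the $s_\lambda(x)$ gives the result.
\end{proof}

Set $r=m$ if $\q=\o$, and $r=m-1$ otherwise. The polynomial $L(s,\tau)^{-1}$
in $q^{-s}$ has degree $m$ only when $\tau$ is unramified, and in that case
the $\gamma_j$ are the Satake parameters (see \cite[\S3]{J2}). We may therefore
number the parameters so that $\gamma_j=0$ for $j>r$. Then
\begin{equation}\label{tau}
W_\tau(\varpi^\lambda)=\delta_m(\lambda)^{1/2}s_\lambda(\gamma_1,\ldots,\gamma_r)
\qquad(\lambda\in\Lambda_r).
\end{equation}
For $r=m-1$ this is Lemma~\ref{values} applied to $\tau$. For $r=m$ it is
\eqref{shintani}, because $W_\tau$ is then spherical, and $W_\tau(I_m)=1$ by
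the lemma.

\section{the main calculation}\label{mc}
\begin{proof}[Proof of Theorem~\ref{main}]
The summands in \eqref{pair} depend only on $\beta$ modulo $\o^m$, since
$u(\o^m)\subseteq K_1(\n)$. Fix representatives. For $h\in\GL_m(F)$ we have
$hu(\beta)=u(h\beta)h$, and the entries of $u(h\beta)$ just above the diagonal
sum to $eh\beta$. As $\beta_m=e\beta$, it follows that
\begin{equation}\label{cutoff}
W(h)=W_\pi(h)\cdot\frac1{[\o:\q]^m}\sum_{\beta}\psi\bigl((eh-e)\beta\bigr).
\end{equation}

Take $h=\varpi^\lambda k$ with $\lambda\in\Z^m$ and $k\in\GL_m(\o)$. Since
$m<n$, we have $W_\pi(h)=W_\pi(\varpi^\lambda)$, and by Lemma~\ref{values} this
vanishes unless $\lambda\in\Lambda_m$. For such $\lambda$ the row
$eh=\varpi^{\lambda_m}ek$ is integral. By orthogonality of characters, the
average in \eqref{cutoff} is therefore $1$ if
\[
\varpi^{\lambda_m}ek\equiv e\pmod\q,
\]
and $0$ otherwise. For $\q=\o$ this congruence always holds, and for
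$\q\subseteq\p$ it says that $\lambda_m=0$ and $k\in K_1(\q)$. Thus
\[
W(\varpi^\lambda k)=
\begin{cases}
\delta_n(\lambda)^{1/2}s_\lambda(\alpha)
&\text{if }\lambda\in\Lambda_r\text{ and }k\in K_1(\q),\\
0&\text{otherwise}.
\end{cases}
\]
Substitute this in \eqref{iwasawa}. The function $W_\tau$ is right
$K_1(\q)$-invariant, and the volume of $K_1(\q)$ cancels the index in the
definition of $W'$. By \eqref{tau} and \eqref{cauchy}, we obtain
\[
\Psi(s;W,W')
=\sum_{\lambda\in\Lambda_r}
s_\lambda(\alpha)s_\lambda(\gamma_1,\ldots,\gamma_r)q^{-|\lambda|s}
=L(s,\pi\times\tau).\qedhere
\]
\end{proof}

The remaining two subsections are complements and are not used above.

\subsection{The original pair}\label{original}
For unramified $\tau$, the pair \eqref{pair} is $(W_\pi,W_\tau)$, as in
\cite{BKL}. Suppose that $\q\subseteq\p$. Let $\p^a$ be the conductor of the
central character $\omega_\tau$; it contains $\q$, because the scalars in
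$1+\q$ fix $W_\tau$. In place of $W$, the paper \cite{BKL} uses the average
$\overline W$ of $\pi(u(\beta))W_\pi$ over those $\beta\in(\q^{-1}/\o)^m$ with
$\beta_m=\varpi^{-a}$.

For $t\in\o$, define $W^{(t)}$ as in \eqref{pair}, but with weight
$\psi(-t\beta_m)$. By Fourier inversion,
$\overline W=\sum_{t\in\o/\q}\psi(t\varpi^{-a})W^{(t)}$. As in \eqref{cutoff},
for $h\in\GL_m(F)$ we have $W^{(t)}(h)=W_\pi(h)$ if $eh\equiv te\pmod\q$, and
$W^{(t)}(h)=0$ otherwise. If $t\in\p$, this function of $h$ is right invariant
under $K_1(\p^{-1}\q)$. The average of $W_\tau$ over that group is zero by the
definition of $\q$, so $\Psi(s;W^{(t)},W_\tau)=0$. If $t\in\o^\times$, then
$W^{(t)}(th)=W(h)$, so
$\Psi(s;W^{(t)},W_\tau)=\omega_\tau(t)\Psi(s;W,W_\tau)$. Theorem~\ref{main} now
gives
\[
\Psi(s;\overline W,W_\tau)=cL(s,\pi\times\tau),\qquad
c=\frac1{[\GL_m(\o):K_1(\q)]}
\sum_{t\in(\o/\q)^\times}\omega_\tau(t)\psi(t\varpi^{-a}).
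\]
The number $c$ is a positive multiple of a primitive Gauss sum modulo $\p^a$
(read as $1$ if $a=0$), so it is non-zero. Hence the pair
$(\overline W,c^{-1}W_\tau)$ of \cite[\S3]{BKL} also has zeta integral
$L(s,\pi\times\tau)$.

\subsection{The full $L$-factor}
Let $G^0=\{g\in\GL_m(F):\|\det g\|=1\}$ and $V=\W(\tau,\psi^{-1})$. We shall
take for $W'$ a vector that generates $V$ under $G^0$. The multiplicity one
argument that provides it is familiar from the study of restriction to
$\SL_m(F)$; see \cite{Tad}.

\begin{proof}[Proof of Theorem~\ref{all}]
The center $Z$ of $\GL_m(F)$ acts on $V$ by scalars, and $ZG^0$ is a normal
subgroup of finite index. By Clifford's theorem,
$V=V_1\oplus\cdots\oplus V_d$, where the $V_i$ are irreducible $G^0$-modules
and all the isomorphism classes that occur have the same multiplicity $\mu$.
Since $\U_m(F)\subseteq G^0$, the dimension of
\[
\Hom_{\U_m(F)}(V,\psi^{-1})=\bigoplus_{i=1}^d\Hom_{\U_m(F)}(V_i,\psi^{-1})
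\]
is divisible by $\mu$. This dimension is $1$ by the uniqueness of Whittaker
functionals \cite{GK}. So the $V_i$ are pairwise non-isomorphic, and every
$G^0$-submodule of $V$ is a sum of some of them. Choose $W'\in V$ with a
non-zero component in each $V_i$. Its $G^0$-translates then span $V$.

For $g\in G^0$ and $W\in\W(\pi,\psi)$, the substitution $h\mapsto hg^{-1}$
gives
\[
\Psi(s;W,\tau(g)W')=\Psi(s;\pi(g^{-1})W,W').
\]
Therefore the image of the linear map $W\mapsto\Psi(s;W,W')$ contains every
zeta integral, and so it equals their span.
\end{proof}

\end{document}
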